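\documentclass[preprint,1p,authoryear]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{frontmatter}
\title{A short proof that the median process is not a semimartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokaj and Bondici proved that the preimage of a point under the flow of
$dD=\sigma(D)\,dB$ is not a semimartingale if $\sigma$ is a convex or concave
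Lipschitz function with a corner that can be reached from that point. We give a
short proof of this theorem in its full generality. After a change of scale, time
reversal shows that the conditional mean of an increment over a time $\delta$ is
of order $\delta^{3/4}$, both in $L^1$ and in $L^2$. This is too large for a
semimartingale. The proof needs neither the derivative of the flow nor any result
on semimartingale functions. Separately, we give a brief proof of a pathwise
version of their necessary condition for semimartingale functions.
\end{abstract}

\begin{keyword}
semimartingale property\sep stochastic flow\sep time reversal
\MSC 60H05\sep 60H10\sep 60J55
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\sigma$ be a Lipschitz function and $B$ a Brownian motion, and consider the
flow
\begin{equation}\label{eq:D}
  dD_t(x)=\sigma(D_t(x))\,dB_t,\quad D_0(x)=x,\quad x\in\R .
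\end{equation}
With $\sigma(x)=x\wedge(1-x)$ it was used by \citet{PRS} in their work on hiding a
drift, and $D_t^{-1}(1/2)$ is then called the median process. In other
coordinates this is the case $\beta=1/2$ of the flow
\begin{equation}\label{eq:G}
  dG_t(x)=dB_t+\beta\sign(G_t(x))\,dt,\quad G_0(x)=x,
\end{equation}
studied by \citet{BB} and \citet{HW}. Hu and Warren expected that $G_t^{-1}(0)$
is not a semimartingale. \citet[Theorem 5.1]{PB} confirmed this by proving a
theorem on $q_t=D_t^{-1}(\alpha)$ for any convex or concave Lipschitz $\sigma$
with a corner. Our purpose is to give a simpler proof of their theorem, which is
restated as Theorem \ref{thm:main} below.

The original proof has five parts: a necessary condition for a function of a
semimartingale to be a semimartingale, its extension to random functions, the
joint continuity of $D'_t(x)$, the decomposition of $q$ as a Dirichlet process,
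and the quadratic variation of $x\mapsto D'_t(x)$. We use none of them.

Instead we estimate $\E(Q_{t+\delta}-Q_t\mid\F_t)$, where $Q$ is $q$ in a
suitable scale. By time reversal this variable has the law of $N_t$, where $N$
is a martingale built from trajectories of the reversed flow that start about
$\delta^{1/2}$ apart. Two such trajectories lie on opposite sides of the corner
for a time of order $\delta^{1/2}$, and during this time the integrand of $N$ is
of order $\delta^{1/2}$. This suggests that $N_t$ is of order $\delta^{3/4}$.
Section \ref{sec:cond} shows that such a rate is impossible for a
semimartingale, and Section \ref{sec:main} establishes the rate. The exponent
agrees with the critical order of variation $4/3$ found by \citet{RW} for a
related process, and suggested for the zero energy part of the median by the
simulations of \citet{PB2}.

Several ingredients are borrowed. Stopped sums of conditional increments belong
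to the theory of quasimartingales, see \citet{Rao} and \citet{BS}. Inverting a
flow by reversing time is classical \citep{Kunita}, and time reversal is applied
to \eqref{eq:G} in \citet{HW}. The scale function is a standard way to construct
such flows, see for example \citet{Wang}. From \citet{PB} we take the splitting
of $q$ by the flow property. We also take, from the proof of their Lemma 5.2,
the observation that the difference of a monotone drift along two trajectories
has constant sign and integrates to the change in their distance.

Section \ref{sec:F} is not needed for Theorem \ref{thm:main}. There we shorten
the proof of the necessary condition for deterministic and random semimartingale
functions \citep[Theorem 2.2 and Corollary 3.2]{PB}, which is of interest in its
own right.

All filtrations satisfy the usual conditions. We apply It\^o's formula to
functions with a locally Lipschitz derivative, as the It\^o--Tanaka and
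occupation time formulas allow \citep[Section VI.1]{RY}.

\section{Conditional increments of a semimartingale}\label{sec:cond}

\begin{proposition}\label{prop:cond}
Let $Q$ be a continuous process adapted to $\F$, such that
$Q^*=\sup_{t\le2}|Q_t|$ is integrable, and put
$\Delta_\delta(t)=\E(Q_{t+\delta}-Q_t\mid\F_t)$. Suppose that for some
$c_1,c_2>0$ and all small $\delta>0$
\begin{equation}\label{eq:rate}
  c_1\delta^{3/4}\le\|\Delta_\delta(t)\|_1\le\|\Delta_\delta(t)\|_2
  \le c_2\delta^{3/4},\quad 1\le t\le2-\delta .
\end{equation}
Then $Q$ is not a semimartingale in $\F$.
\end{proposition}

\begin{proof}
Assume that $Q=Q_0+M+A$, where $M$ is a continuous local martingale, $A$ is a
continuous process with finite total variation process $V$, and $M_0=A_0=0$. Let
$\tau=\inf\{t:|M_t|+V_t\ge m\}$, with $m$ so large that
$c_2\P(\tau\le2)^{1/2}\le c_1/2$. Take $\delta=1/n$ and $t_i=1+i\delta$. For
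$0\le i<n$,
\[
  \I{t_i<\tau}(Q_{t_{i+1}}-Q_{t_i})
  =Q_{t_{i+1}\wedge\tau}-Q_{t_i\wedge\tau}
  +\I{t_i<\tau\le t_{i+1}}(Q_{t_{i+1}}-Q_\tau).
\]
Conditioning on $\F_{t_i}$ removes the increment of the bounded martingale
$M^\tau$. The events $\{t_i<\tau\le t_{i+1}\}$ are disjoint, so
\[
  \sum_{i<n}\E\bigl(\I{t_i<\tau}|\Delta_\delta(t_i)|\bigr)\le m+2\E Q^* .
\]
By \eqref{eq:rate} and the Cauchy--Schwarz inequality, for large $n$ each of the
$n$ terms on the left is at least
$(c_1-c_2\P(\tau\le2)^{1/2})n^{-3/4}\ge\frac12c_1n^{-3/4}$. Letting $n\to\infty$
gives a contradiction.
\end{proof}

\section{The inverse flow is not a semimartingale}\label{sec:main}

We recall the basic theorem on equations with Lipschitz coefficients
\citep[Theorem 4.5.1]{Kunita}. The solution of \eqref{eq:D} has a version that is
continuous in $(t,x)$ and for which every $D_t$ is an increasing homeomorphism of
$\R$. Moreover $D_{t+s}=D_{t,s}\circ D_t$, where $(D_{t,s})_{s\ge0}$ is the flow
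driven by $(B_{t+s}-B_t)_{s\ge0}$. In particular $D_t^{-1}(\alpha)$ is continuous
in $t$ and adapted to the natural filtration $\F$ of $B$.

\begin{theorem}[Prokaj and Bondici]\label{thm:main}
Let $\sigma$ be Lipschitz and either convex or concave. Let
$\sigma(\alpha)\ne0$, and let $C$ be the connected component of $\alpha$ in
$\{\sigma\ne0\}$. If $\sigma'$ has a discontinuity in $C$, then
$q_t=D_t^{-1}(\alpha)$ is not a semimartingale in $\F$.
\end{theorem}

The median process is the case $\sigma(x)=x\wedge(1-x)$, $\alpha=1/2$. For
$\sigma(x)=1-2\beta|x|$ and $\alpha=0$, the flow $Y$ in the proof is the flow
$G$ of \eqref{eq:G}, so $G_t^{-1}(0)$ is covered for every $\beta\ne0$.

\begin{proof}
After changing the signs of $\sigma$ and $B$ if necessary, $\sigma>0$ on $C$. Let
$K$ be the Lipschitz constant of $\sigma$, and let $\sigma'$ be its left
derivative. A finite endpoint of $C$ is a zero of $\sigma$, hence a fixed point of
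the flow, so $D_t(C)=C$. As $\sigma$ is Lipschitz, the Lamperti transform
$h(x)=\int_\alpha^x du/\sigma(u)$ maps $C$ onto $\R$. By It\^o's formula
$Y_t=h\circ D_t\circ h^{-1}$ satisfies
\begin{equation}\label{eq:Y}
  Y_t(y)=y+B_t+\int_0^t b(Y_s(y))\,ds,
  \quad\text{where}\quad b=-\tfrac12\sigma'\circ h^{-1}.
\end{equation}
The function $b$ is monotone, $|2b|\le K$, and $\kappa=|b(z+)-b(z-)|>0$ for some
$z\in\R$. Put
\[
  S(y)=\int_0^y\exp\Bigl(2\int_0^u b(v)\,dv\Bigr)du,\qquad
  X_t=h(q_t)=Y_t^{-1}(0),\qquad Q_t=S(X_t).
\]
Since $S\circ h$ has a locally Lipschitz derivative on $C$, the process $Q$ is a
semimartingale if $q$ is one. It is therefore enough to check that Proposition
\ref{prop:cond} applies to $Q$.

By continuity, $|Y_t(y)-y-B_t|\le Kt/2$ holds for all $t$ and $y$ simultaneously.
At $y=X_t$ it gives
\begin{equation}\label{eq:X}
  |X_t+B_t|\le Kt/2 .
\end{equation}
As $e^{-K|y|}\le S'(y)\le e^{K|y|}$, it follows that $\sup_{t\le T}|Q_t|$ is
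integrable for every $T$.

In Subsection \ref{sec:rev} we find, for each $\delta\in(0,1]$, a martingale
$N=N^\delta$ such that $\Delta_\delta(t)$ has the law of $N_t$ for every $t$. The
norms of a martingale increase with time, so Lemmas \ref{lem:upper} and
\ref{lem:lower} below give, for small $\delta$ and $1\le t\le2$,
\[
  c_1\delta^{3/4}\le\|N_1\|_1\le\|N_t\|_1\le\|N_t\|_2\le\|N_2\|_2
  \le c_2\delta^{3/4}.
\]
This is \eqref{eq:rate}.
\end{proof}

\subsection{Time reversal}\label{sec:rev}

The definition of $S$ gives
\begin{equation}\label{eq:S}
  S'(v)-S'(u)=2\int_u^v b(w)S'(w)\,dw .
\end{equation}
Hence $\rho=S'\circ S^{-1}$ is $K$-Lipschitz on the interval $S(\R)$, with
$\rho'=2b\circ S^{-1}$. It tends to zero at a finite endpoint of $S(\R)$, because
$1/\rho=(S^{-1})'$ is not integrable there. Extend $\rho$ by zero to $\R$, and
take the flow \eqref{eq:D} with coefficient $\rho$, driven by a Brownian motion
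$W$. Its Lamperti transform is $S^{-1}$. So, as in \eqref{eq:Y}, we obtain a
continuous flow $Z$ of increasing homeomorphisms of $\R$ with
\begin{equation}\label{eq:Z}
  Z_t(y)=y+W_t-\int_0^t b(Z_s(y))\,ds,\qquad
  dS(Z_t(y))=S'(Z_t(y))\,dW_t .
\end{equation}
Fix $\delta\in(0,1]$, let $\mu$ be the law of $X_\delta$, and define
\[
  U_t(y)=S(Z_t(y))-S(Z_t(0)),\qquad N_t=\int U_t(y)\,\mu(dy).
\]

\begin{lemma}\label{lem:rev}
For each $t$ the variables $\Delta_\delta(t)$ and $N_t$ have the same law.
Moreover $N_0=0$.
\end{lemma}

\begin{proof}
We first show that the random functions $Y_t^{-1}$ and $Z_t$ have the same law.
For this we may take $W_s=B_{t-s}-B_t$, $s\le t$. Fix $y$ and a rational $x$. By
\eqref{eq:Y} and \eqref{eq:Z}, the function $f(s)=Z_{t-s}(y)-Y_s(x)$ is
absolutely continuous, with $f'(s)=b(Z_{t-s}(y))-b(Y_s(x))$. Since $b$ is
monotone, $ff'$ does not change sign. So $f^2$ is monotone, and $f(0)f(t)\ge0$.
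In other words, $x<Z_t(y)$ implies $Y_t(x)\le y$, and $x>Z_t(y)$ implies
$Y_t(x)\ge y$. By continuity $Y_t(Z_t(y))=y$ almost surely, first for fixed $y$
and then for all $y$.

By the flow property $X_{t+\delta}=Y_t^{-1}(X')$, where $X'$ is independent of
$\F_t$ and has law $\mu$. Thus
\[
  \Delta_\delta(t)=\int\bigl(S(Y_t^{-1}(y))-S(Y_t^{-1}(0))\bigr)\mu(dy),
\]
which has the law of $N_t$. Finally $N_0=\E S(X_\delta)=\E S(Z_\delta(0))=0$ by
\eqref{eq:Z}, as $S'(Z(0))$ is square integrable on $[0,\delta]\times\Omega$.
\end{proof}

We now write $N$ as a stochastic integral. Put $\eps=\sqrt\delta$. From here on,
$c$ denotes finite constants that depend only on $K$. By \eqref{eq:X} and
Brownian scaling,
\begin{equation}\label{eq:mu}
  \mu([\eps,\infty))\ge p:=\P(B_1\ge1+K)>0,\qquad
  \int|y|^3e^{8K|y|}\mu(dy)\le c\eps^3 .
\end{equation}
Since $\rho$ is $K$-Lipschitz, $dU_t(y)=k_t(y)U_t(y)\,dW_t$ with $|k_t(y)|\le K$.
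Therefore
\begin{equation}\label{eq:U}
  U_t(y)=S(y)\cE_t(y),\qquad
  \cE_t(y)=\exp\Bigl(\int_0^tk_s(y)\,dW_s-\frac12\int_0^tk_s(y)^2ds\Bigr),
\end{equation}
and each moment of $\cE_t(y)$ is bounded uniformly in $y$ and locally uniformly
in $t$. In particular $\int\E U_t(y)^2\mu(dy)<\infty$. By the stochastic Fubini
theorem $N$ is a square integrable martingale, which we take continuous, and by
\eqref{eq:S} and \eqref{eq:Z}
\begin{equation}\label{eq:N}
  dN_t=\bigl(2b(Z_t(0))N_t+J_t\bigr)dW_t,
\end{equation}
where
\[
  J_t=\int R_t(y)\,\mu(dy),\qquad
  R_t(y)=2\int_{Z_t(0)}^{Z_t(y)}\bigl(b(w)-b(Z_t(0))\bigr)S'(w)\,dw .
\]

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
$\E N_2^2\le c\eps^3$.
\end{lemma}

\begin{proof}
Fix $y$ and let $g_t=Z_t(y)-Z_t(0)$. Its derivative
$\dot g_t=b(Z_t(0))-b(Z_t(y))$ is bounded by $K$ and does not change sign,
because $b$ is monotone and $Z_t$ is increasing. For $t\le2$ we have
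$\Gamma^{-1}\le S'\le\Gamma$ between $Z_t(0)$ and $Z_t(y)$, where
\[
  \Gamma=\exp\Bigl(K\bigl(|y|+\sup_{t\le2}|W_t|+K\bigr)\Bigr).
\]
Hence $|R_t(y)|\le2\Gamma|g_t\dot g_t|$ by the monotonicity of $b$, and
$|g_2|\le\Gamma|U_2(y)|\le\Gamma^2|y|\cE_2(y)$ by \eqref{eq:U}. It follows that
\begin{align*}
  \int_0^2R_t(y)^2dt
  &\le4K\Gamma^2\int_0^2g_t^2|\dot g_t|\,dt
  =\tfrac43K\Gamma^2|g_2^3-y^3|\\
  &\le\tfrac43K\Gamma^8\bigl(\cE_2(y)^3+1\bigr)|y|^3 .
\end{align*}
By the Cauchy--Schwarz inequality the expectation of the last expression is at
most $c|y|^3e^{8K|y|}$. Jensen's inequality and \eqref{eq:mu} then give
$\E\int_0^2J_t^2dt\le c\eps^3$. From \eqref{eq:N} and $N_0=0$ we get
\[
  \E N_t^2\le2K^2\int_0^t\E N_s^2\,ds+c\eps^3,\quad t\le2,
\]
and Gronwall's lemma finishes the proof.
\end{proof}

\subsection{The lower bound}

This is the only step that uses the jump of $b$.

\begin{lemma}\label{lem:lower}
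$\liminf_{\eps\to0}\eps^{-3/2}\,\E|N_1|>0$.
\end{lemma}

\begin{proof}
Suppose that $\eps^{-3/2}\E|N_1|\to0$ along a sequence $\eps\to0$. By Doob's
maximal inequality, $\eps^{-3}\sup_{t\le1}N_t^2\to0$ in probability. The same
then holds for $\eps^{-3}[N]_1$, since stopping $N$ when $|N|$ reaches $a$ shows
that $\P([N]_1>r)\le a^2/r+\P(\sup_{t\le1}|N_t|\ge a)$ for all $a,r>0$. So by
\eqref{eq:N}
\begin{equation}\label{eq:small}
  \eps^{-3}\int_0^1J_t^2\,dt\to0\quad\text{in probability}.
\end{equation}

Let $\gamma=\frac12\min_{t\le1}U_t(\eps)$. Then $0<\gamma\le S(\eps)\to0$. Also
$\eps/\gamma$ is bounded in probability by \eqref{eq:U}, because
$S(\eps)/\eps\to1$ and $\E\sup_{t\le1}(\int_0^tk_s(\eps)\,dW_s)^2\le4K^2$.

Consider a time $t\le1$ at which $S(z)-\gamma<S(Z_t(0))<S(z)$. For $y\ge\eps$ we
have $U_t(y)\ge2\gamma$, so $S(Z_t(y))\ge S(z)+\gamma$. As
$|b(w)-b(Z_t(0))|\ge\kappa$ for $w>z$, this gives $|R_t(y)|\ge2\kappa\gamma$.
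Since $b$ is monotone, $R_t(y)$ does not change sign as $y$ runs through $\R$.
Hence $|J_t|\ge2\kappa p\gamma$ by \eqref{eq:mu}. Integrating over these times,
\[
  \int_0^1J_t^2\,dt\ge4\kappa^2p^2\gamma^3\lambda(\gamma),\quad\text{where}\quad
  \lambda(r)=\frac1r\int_0^1\I{S(z)-r<S(Z_t(0))<S(z)}\,dt .
\]
Together with \eqref{eq:small}, this forces $\lambda(\gamma)\to0$ in probability.

On the other hand, by Girsanov's theorem $(Z_t(0))_{t\le1}$ is a Brownian motion
under an equivalent measure. So it has a continuous occupation density $\ell$,
and $\P(\ell(z)>0)>0$. Since $\gamma\to0$, we have
$\lambda(\gamma)\to\ell(z)/S'(z)$ almost surely, a contradiction.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Random functions of a semimartingale}\label{sec:F}

For Markov processes, semimartingale functions were described by \citet{CJPS}.
\citet{PB} obtained a necessary condition for general continuous semimartingales
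from the embedded random walk. We keep their stopping times, but apply Tanaka's
formula to the linear interpolation of the function and take no expectations.
Numbers of visits then need not be compared with local times, and random
functions need no separate treatment.

In this section $X$ is any continuous semimartingale in a filtration $\F$, and
$L^x_t$ is its local time, continuous in $t$ and c\`adl\`ag in $x$.

\begin{theorem}\label{thm:F}
Let $F$ be an $\F_0$ measurable random locally Lipschitz function such that
$F(X)$ is a semimartingale. Then, almost surely, $F'$ has a version of bounded
variation on every bounded open interval $I$ such that $\inf_{x\in I}L^x_t>0$ for
some $t$.
\end{theorem}

\begin{proof}
For $\delta=1/n$ let $F_\delta$ be the linear interpolation of $F$ on
$\delta\Z$. Let $F'_\delta$ be its left derivative and $j_\delta(x)$ the jump of
$F'_\delta$ at $x\in\delta\Z$. On bounded intervals $F_\delta$ is a finite linear
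combination of $1$ and the functions $(\cdot-x)^+$, with $\F_0$ measurable
coefficients. So Tanaka's formula gives
\begin{equation}\label{eq:tanaka}
  dF_\delta(X_s)=F'_\delta(X_s)\,dX_s
  +\frac12\sum_{x\in\delta\Z}j_\delta(x)\,dL^x_s .
\end{equation}
Let $\tau_0=\inf\{s:X_s\in\delta\Z\}$ and
$\tau_{k+1}=\inf\{s\ge\tau_k:|X_s-X_{\tau_k}|=\delta\}$. Let $\varphi$ be the
predictable process equal to $0$ on $[0,\tau_0]$ and to
$\sign j_\delta(X_{\tau_k})$ on $(\tau_k,\tau_{k+1}]$.

If $\tau_k<s<\tau_{k+1}$ and $X_s=x\in\delta\Z$, then $X_{\tau_k}=x$. Hence
$\varphi_sj_\delta(x)=|j_\delta(x)|$ for $dL^x$ almost every $s$. The process
$\Psi=F(X)-F_\delta(X)$ vanishes at each finite $\tau_k$, so
$|\int_0^t\varphi\,d\Psi|\le|\Psi_t|$. Integrating $\varphi$ against
\eqref{eq:tanaka} therefore gives
\[
  \frac12\sum_{x\in\delta\Z}|j_\delta(x)|L^x_t
  \le\int_0^t\varphi_s\,dF(X_s)-\int_0^t\varphi_sF'_\delta(X_s)\,dX_s+|\Psi_t| .
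\]
Here $\Psi_t\to0$ as $\delta\to0$. The two integrators do not depend on $\delta$,
and on $[0,t]$ the integrands are bounded by a finite random variable that does
not depend on $\delta$. So the right hand side is bounded in probability, and by
Fatou's lemma, almost surely,
\begin{equation}\label{eq:liminf}
  \liminf_{n\to\infty}\sum_{x\in\Z/n}|j_{1/n}(x)|L^x_t<\infty,
  \quad t=1,2,\dots
\end{equation}

Fix an outcome for which \eqref{eq:liminf} holds, and an interval $I$ as in the
statement. The functions $F'_\delta$ are uniformly bounded on $I$, and along a
subsequence their variations $\sum_{x\in I\cap\delta\Z}|j_\delta(x)|$ are bounded
as well. By Helly's theorem a further subsequence converges pointwise to a
function of bounded variation. Since $F_\delta\to F$, this function is a version
of $F'$ on $I$.
\end{proof}

The next statement is Corollary 3.2 of \citet{PB}. For constant $\xi$ it is their
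Theorem 2.2.

\begin{corollary}
Let $\xi$ be a random element independent of $\F_\infty$, and let $F(x,w)$ be
measurable and locally Lipschitz in $x$. Suppose that $F(X,\xi)$ is a
semimartingale in $(\F_t\vee\sigma(\xi))_{t\ge0}$. Then for almost every value
$w$ of $\xi$, the function $F(\cdot,w)$ is a difference of convex functions near
every $x$ with $\lim_{t\to\infty}\min(\E L^x_t,\E L^{x-}_t)>0$.
\end{corollary}

\begin{proof}
In the enlarged filtration $X$ is a semimartingale with the same local times, so
\eqref{eq:liminf} holds almost surely for $F(\cdot,\xi)$. By independence and
Fubini's theorem, for almost every $w$ it holds almost surely for $F(\cdot,w)$.
Fix such a $w$, and a point $x$ as in the statement. For a large integer $t$, both
$\{L^x_t>0\}$ and $\{L^{x-}_t>0\}$ have positive probability, so each contains an
outcome satisfying \eqref{eq:liminf}. Since $L_t$ is c\`adl\`ag, the last
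paragraph of the previous proof shows that $\partial_xF(\cdot,w)$ has a version
of bounded variation on $(x,x+\eta)$ and on $(x-\eta,x)$ for some $\eta>0$. It
then has one on $(x-\eta,x+\eta)$, which is the claim.
\end{proof}

\end{document}
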